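\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ox}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\pq}{\pi^{\QQ}}
\newcommand{\bw}{{\textstyle\bigwedge}}

\begin{document}

\title[Torelli group and rational homotopy of moduli spaces]{On the
action of the Torelli group on the rational homotopy of moduli spaces
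of vector bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14H60; Secondary: 55P62, 57K20.}
\keywords{Moduli space, rational homotopy, Torelli group, Johnson kernel.}

\begin{abstract}
Let $\cN_X$ be the moduli space of stable bundles of rank $r\geq 2$ and
fixed determinant of degree prime to $r$ over a curve of genus
$g\geq 2$. We find all $n$ for which the mapping class group acts
non--trivially on $\pi_n(\cN_X)\ox\QQ$. For $g\geq 3$ this action does
not factor through $\Sp(2g,\ZZ)$, contrary to a theorem of Biswas and
Mu\~noz in rank two. We find the first degree in which the Torelli
group acts non--trivially, and show that the kernel of the action in
that degree is the Johnson kernel. The Torelli group acts
non--trivially in every large degree, and in every later degree if
$g\geq 2r$. In rank two, the kernel of the action on all the rational
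homotopy groups is the Johnson kernel.
\end{abstract}

\maketitle

\section{Introduction}

The rational homotopy groups of the moduli space of rank two bundles
over a curve were first examined by Biswas and Mu\~noz \cite{BM}. We
consider bundles of any rank, and ask how much of the mapping class
group is detected by these groups.

Let $(X,x_0)$ be a pointed smooth complex projective curve of genus
$g\geq 2$, and let $r\geq 2$ and $d$ be coprime integers. Denote by
$\cN_X$ the moduli space of stable bundles of rank $r$ and determinant
$\mathcal O_X(dx_0)$. It is a simply connected smooth projective
variety. Let $e$ be the distance from $d$ to the nearest multiple of
$r$, and put
$$
 c=(r-1)(g-1)+e,\qquad n_1=2c+2r-2,\qquad \pq_n=\pi_n(\cN_X)\ox\QQ .
$$
In rank two, $c=g$ and $n_1=2g+2$.

The mapping class group $\G_g$ acts on $\pq_n$. Its Torelli group $T_g$
is the kernel of $\G_g\to\Sp(2g,\ZZ)$, and the Johnson kernel
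$K_g\subset T_g$ is generated by the Dehn twists along separating
curves. We have $K_2=T_2$, while $K_g$ has infinite index in $T_g$ for
$g\geq 3$.

For $r=2$, Theorem 1.1 of \cite{BM} asserts that $T_g$ acts trivially
on $\pq_*$, and Theorem 1.2 of \cite{BM} asserts that $\G_g$ acts
non--trivially on $\pq_n$ for $n\geq 2g$. Our main result, proved in
Section \ref{sec:torelli}, shows that the first assertion fails for
$g\geq 3$, and replaces it in every rank.

\begin{thm}\label{thm:A}
Let $g\geq 3$ and $r\geq 2$.
\begin{itemize}
\item[(i)] The Torelli group acts trivially on $\pq_n$ for $n<n_1$.
\item[(ii)] The kernel of the action of $\G_g$ on $\pq_{n_1}$ is $K_g$.
\item[(iii)] The kernel of the action on $\pq_n$ is contained in $K_g$
for all sufficiently large $n$. If $g\geq 2r$, this holds for all
$n\geq n_1$.
\end{itemize}
\end{thm}

The argument in \cite{BM} assumes that two automorphisms of a formal
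minimal model which agree on cohomology also agree on indecomposables.
This is true only after passing to the graded quotients of a
filtration (Proposition \ref{prop:filt}). The algebraic computations of
\cite{BM} are not affected.

In Section \ref{sec:two} we determine the kernel in the setting of
\cite{BM}.

\begin{thm}\label{thm:B}
Let $r=2$ and $g\geq 2$. The kernel of the action of $\G_g$ on $\pq_*$
is $K_g$. Thus the action factors through $\Sp(2g,\ZZ)$ if and only if
$g=2$. If $g\geq 4$, the kernel on each $\pq_n$ with $n\geq 2g+2$ is
$K_g$.
\end{thm}

The second assertion of \cite{BM} extends to all ranks, with the exact
range of degrees (see Section \ref{sec:sub}). We label irreducible
representations of $\Sp(2g)$ by partitions.

\begin{thm}\label{thm:C}
Let $g\geq 2$ and $r\geq 2$. The group $T_g$ acts unipotently on
$\pq_n$, and the composition factors of $\pq_n$ are algebraic
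representations of $\Sp(2g)$. Moreover:
\begin{itemize}
\item[(i)] $\pq_n\neq 0$ if and only if $2\leq n\leq 2r$ or
$n\geq 2c-1$.
\item[(ii)] $\G_g$ acts non--trivially on $\pq_n$ if and only if
$n\in\{3,5,\ldots,2r-1\}$ or $n\geq 2c$.
\item[(iii)] If $1\leq i\leq g$, $0\leq j\leq r-2$ and $k\geq 0$, then
$[k+1,1^{i-1}]$ is a composition factor of $\pq_n$ for
$n=2c-1+i+2j+k(2r-2)$.
\end{itemize}
\end{thm}

\begin{cor}
The moduli space $\cN_X$ is rationally hyperbolic for all $g\geq 2$ and
$r\geq 2$. \hfill $\Box$
\end{cor}

One case is left open. For $r\geq 3$, we do not know whether $K_g$ acts
trivially on all of $\pq_*$. In particular, for $g=2$ and $r\geq 3$ we
do not decide whether the action factors through $\Sp(4,\ZZ)$.

The closest analogues of Theorem \ref{thm:A} concern configuration
spaces of surfaces. Looijenga \cite{Lo} found a non--trivial action of
the Torelli group on their cohomology, and Stavrou \cite{St} expressed
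it through the Johnson homomorphism for surfaces with one boundary
component. Their results suggested the computation in Section
\ref{sec:torelli}. For the singular $\mathrm{SU}(2)$ representation
spaces, the Torelli group can already be seen on homology \cite{CLM}.
For the action on $\cN_X$ up to symplectic isotopy in rank two, see
\cite{DS}.

Our method is to deform the Mumford relations over a mapping torus.
Generating series for these relations, and their restriction to the
Harder--Narasimhan strata, are used as in \cite{Ki,EK,Za}. The
repeated multiplication by odd generators in Section \ref{sec:sub}
extends an idea of \cite{BM}.

\section{The moduli space $\cN_X$}\label{sec:moduli}

After tensoring with a power of $\mathcal O_X(x_0)$ and possibly
dualizing, we may assume that $d=-e$. Cohomology is taken with rational
coefficients. We write $\Sp$ for the algebraic group $\Sp(2g)$ and $W$
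for its standard representation, with weights $L_{\pm1},\ldots,L_{\pm
g}$, where $L_{-j}=-L_j$. The Zariski density of $\Sp(2g,\ZZ)$ in $\Sp$
will be used without comment.

Let $\G_g^1$ be the mapping class group of $(X,x_0)$, and $T_g^1$ its
Torelli group. The spaces $\cN_X$ form a smooth projective family over
the moduli stack of pointed curves, so $\G^1_g$ acts on $\cN_X$ up to
isotopy. The kernel of $\G_g^1\to\G_g$ acts through a finite group,
because moving the determinant around a loop amounts to tensoring with
an $r$--torsion line bundle.

Represent $\varphi\in T_g^1$ by a loop of pointed curves without
automorphisms. Let $X_\varphi$ and $\cN_\varphi$ be the resulting
bundles over $S^1$, and let $\ep$ generate $H^1(S^1)$. Then
$H^*(X_\varphi)$ is free over $\bw(\ep)$, with basis
$$
 1,\quad \xi_{\pm1},\ldots,\xi_{\pm g},\quad w .
$$
Here $w$ is dual to the marked section. The $\xi_j$ vanish on that
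section and restrict to a symplectic basis of $H^1(X)$, with
$\xi_j\xi_{-j}=w$ on $X$ for $j>0$. In particular $\xi_jw=0$. We write
$\int_X$ for the coefficient of $w$.

We recall Johnson's results for $g\geq 3$ \cite{J1,J2}. The triple cup
product of the $\xi_j$ in $X_\varphi$ defines a surjection
$T^1_g\to\bw^3H_1(X,\ZZ)$. It induces an isomorphism
$H_1(T_g,\QQ)\cong[1^3]$, and $K_g$ is the kernel of
$T_g\to H_1(T_g,\QQ)$.

Let $\fM$ be the stack of all bundles of rank $r$ and degree $-e$ on
$X$, with universal bundle $\cE$. We need the following results of
Atiyah and Bott \cite{AB}.
\begin{itemize}
\item $\widehat A=H^*(\fM)$ is freely generated, as a graded
commutative algebra, by the K\"unneth components of positive degree of
$c_1(\cE),\ldots,c_r(\cE)$.
\item The Harder--Narasimhan stratum $S_\mu$ of type
$\mu=((r_1,d_1),\ldots,(r_l,d_l))$ has codimension
$$
 c_\mu=\sum_{i<j}\big(r_ir_j(g-1)+r_jd_i-r_id_j\big),
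$$
and $M_\mu:=H^*(S_\mu)=\bigotimes_iH^*(\fM^{ss}_{r_i,d_i})$.
\item The strata whose polygons lie on or below a given one form an
open substack. The Euler class of the normal bundle of $S_\mu$ is not a
zero divisor, and the Thom--Gysin sequences of the stratification are
short exact.
\item Let $B\subset\widehat A$ be generated by the components of
$c_1(\cE)$. Then $H^*(\fM^{ss})$ is a free $B$--module, and
$H^*(\fM^{ss})\ox_B\QQ=H^*(\cN_X)$.
\end{itemize}
The stratification exists in families. So the algebras and maps above
are equivariant for $\G^1_g$, which acts through algebraic
representations of $\Sp$.

\section{Cohomology ring of $\cN_X$}\label{sec:coh}

Put $A=\widehat A\ox_B\QQ$ and $H=H^*(\cN_X)=A/I$, and let $\widehat I$
be the kernel of $\widehat A\to H^*(\fM^{ss})$. The algebra $A$ is free
on classes $a_k$, $b_{k,j}$, $f_k$ of degrees $2k$, $2k-1$, $2k-2$,
where $2\leq k\leq r$. They are defined by
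\begin{equation}\label{eqn:P}
 P(t)=t^r-ew\,t^{r-1}+\sum_{k=2}^r\Big(a_k+\sum_jb_{k,j}\xi_j+f_kw\Big)t^{r-k},
\end{equation}
the Chern polynomial of a universal bundle on $\cN_X\times X$,
rationally twisted so that its first Chern class is $-ew$. The class
$b_{k,j}$ has weight $L_j$. We write $\Tor_p(M)$ for the $p$--th Tor of
$M$ against $\QQ$, over $A$ or $\widehat A$ as appropriate. Since
$\widehat I$ is $B$--free, $\Tor_p(\widehat I)=\Tor_p(I)$.

Let $\mu_0=((1,0),(r-1,-e))$, so that $c_{\mu_0}=c$.

\begin{lemma}\label{lem:num}
Let $\mu\neq\mu_0$ be an unstable type, with largest rank $s$. Then
$c_\mu>c$. If $s\leq r-2$, then $c_\mu+s\geq c+r+g-3$. If the polygon
of $\mu$ lies on or below that of $\mu_0$, then $s\leq r-2$.
\end{lemma}

\begin{proof}
The types with $s=r-1$ form two families, with ranks $(1,r-1)$ and
$(r-1,1)$. Their codimensions are $c+kr$ and $c+r-2e+kr$, with
$k\geq0$. The polygons of the first family lie on or above that of
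$\mu_0$. If $r=2$ the families coincide. If $r\geq 3$, then $r>2e$, and
a polygon of the second family has height at least $1-e$ over $r-1$,
where $\mu_0$ has height $-e+e/(r-1)<1-e$.

Now let $s\leq r-2$, and put $q=\sum_{i<j}r_ir_j$. We have
$q+s\geq 3r-6$. For $s\geq 3$ this follows from $q\geq s(r-s)$, and for
$s\leq2$ from $q\geq r(r-s)/2$. If $r\geq4$ then $e\leq r-3$, and if
$r=3$ then $(q,s,e)=(3,1,1)$. In both cases $q\geq r$ and
$q+s+1\geq 2r-2+e$. As $c_\mu\geq q(g-1)+1$, we obtain
$$
 c_\mu+s-c\geq(q-r+1)(g-2)+(q+s+2-e-r)\geq g+r-3 .
$$
This also gives $c_\mu>c$.
\end{proof}

\begin{lemma}\label{lem:tor}
\begin{itemize}
\item[(i)] If $\mu$ is unstable with largest rank $s$, then
$\Tor_1(M_\mu)$ is zero in degrees less than $2s$, and is a trivial
$\Sp$--module in degree $2s$.
\item[(ii)] The ideal $I$ begins in degree $2c$, and $I^{2c}$ is the
trivial one--dimensional module.
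\item[(iii)] If $g\geq3$ and $p\geq1$, then $\Tor_p(I)$ is zero in
degrees less than $2c+2r+2(p-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $M'_\mu$ by replacing one factor of rank $s$ in $M_\mu$ by the
cohomology of the full stack. The kernel of $M'_\mu\to M_\mu$ is zero
in degrees less than $2(s-1)(g-1)+2$, a number which is at least $2s$.
In that degree it is spanned by classes of strata, which are invariant.
By the Whitney formula, $M'_\mu$ is free over the subalgebra
$A_s\subset\widehat A$ generated by the components of
$c_1(\cE),\ldots,c_s(\cE)$. The other generators of $\widehat A$ have
degree greater than $2s$, apart from one invariant generator of degree
$2s$. This proves (i). Since $\widehat I$ is filtered by the modules
$M_\mu$, shifted by $2c_\mu$, part (ii) follows from Lemma
\ref{lem:num}.

On $S_{\mu_0}$, write $x=u+\sum\nu_j\xi_j$ for the first Chern class of
the universal line subbundle, and put
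$\omega(\nu)=\sum_{j>0}\nu_j\nu_{-j}$. Then
$M'_{\mu_0}\ox_{A_{r-1}}\QQ=\QQ[u]\ox\bw(\nu)$, and $c_r(\cE)$ becomes
$\pm(x^r+ewu^{r-1})$. Up to non--zero constants, its components are
\begin{equation}\label{eqn:comp}
 u^r,\qquad u^{r-1}\nu_j,\qquad f=eu^{r-1}-r(r-1)u^{r-2}\omega(\nu).
\end{equation}
The elements $f$, $f\nu_j$, $u^{r-1}\nu_j$ are linearly independent. So
$\Tor_1(M'_{\mu_0})$ is zero in degrees less than $2r$. If $g\geq3$,
then $M'_{\mu_0}=M_{\mu_0}$ in these degrees, and every other unstable
type has $c_\mu+s\geq c+r$. This gives (iii) for $p=1$. The general
case follows because $A^1=0$.
\end{proof}

Next we describe the Mumford relations over $\cN_\varphi$, for
$\varphi\in T^1_g$. Eqn.\ \eqref{eqn:P}, applied to a universal bundle
of the family, defines a map $A\ox\bw(\ep)\to H^*(\cN_\varphi)$. Let
$y=\sum y_j\xi_j$ be the first Chern class of the relative Poincar\'e
bundle, normalized along the marked section. Write formally
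$P(t)=\prod_i(t+t_i)$, let $G(z)=z\log z-z$, and set
\begin{equation}\label{eqn:C}
 C(t,y)=\exp\Big(-\int_X\sum_iG\big(t+t_i+y+(1-g)w\big)\Big),
\end{equation}
where products are taken in $H^*(X_\varphi)$. This is a Laurent series
in $t^{-1}$ with coefficients in $A\ox\bw(\ep,y)$ and leading term
$t^{r(g-1)+e}$. For $m\in A[t]\ox\bw(y)$, define
$$
 \widetilde R(m)=R(m)+\ep R'(m)
$$
to be the coefficient of $t^{-1}\prod_{j>0}y_jy_{-j}$ in $mC$. The map
$\widetilde R$ is $A$--linear. The element $R(m)\in A$ has degree
$2c+|m|$, where $|t|=2$ and $|y_j|=1$, and does not depend on $\varphi$.

\begin{lemma}\label{lem:mum}
The element $\widetilde R(m)$ maps to zero in $H^*(\cN_\varphi)$. In
particular $R(m)\in I$.
\end{lemma}

\begin{proof}
If all Harder--Narasimhan slopes of $E$ are negative and $\deg L=0$,
then $H^0(E\ox L)=0$. So the spaces $H^1(E\ox L)$ form a vector bundle,
of rank $r(g-1)+e$. By Grothendieck--Riemann--Roch, its Chern
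polynomial is given by eqn.\ \eqref{eqn:C} up to translations of $t$
and $y$. These translations absorb the rational twist and the component
of the relative Todd class in $\ep H^1(X)$. Hence the image of $C$ is a
polynomial in $t$.
\end{proof}

\begin{prop}\label{prop:gen}
Let $m=t^jy_1\cdots y_i$ with $0\leq j\leq r-2$ and $1\leq i\leq g$.
Then $R(m)\notin A^+I$.
\end{prop}

\begin{proof}
Use the Chern polynomial of $\cE$ to lift $R(m)$ to $\widehat A$. Let
$\cU$ be the union of the strata strictly below $\mu_0$, and let
$J=\ker(\widehat A\to H^*(\cU))$. Bundles in $\cU$ have only negative
slopes, so $R(m)\in J$. Restriction to $S_{\mu_0}$, followed by
division by the Euler class, is an $\widehat A$--linear map
$J\to M_{\mu_0}$.

On $S_{\mu_0}$ we have $C=C_1C_2$, corresponding to the line subbundle
and the quotient. Here $C_2$ is a polynomial in $t$, and
$$
 C_1=(t+u)^{g-1}\exp\big(\omega(y+\nu)/(t+u)\big).
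$$
The polar part of $C_1$ at $t=-u$ is $\omega(y+\nu)^g/\big(g!\,(t+u)\big)$.
So $R(m)$ restricts to $m(-u,-\nu)\,C_2(-u,-\nu)$. The last factor is
the Euler class of the normal bundle, whose fibre at $L\oplus E'$ is
$H^1(L^{-1}\ox E')$. Thus $R(m)$ maps to $\pm u^j\nu_1\cdots\nu_i$.

By eqn.\ \eqref{eqn:comp}, this element is non--zero in
$\Tor_0(M'_{\mu_0})$, as one sees by setting $u^{r-1}$ and
$\nu_{-1},\ldots,\nu_{-g}$ equal to zero. Its weight is non--zero and
its degree is $|m|\leq 2r-4+g$. For $r\geq 3$ this bound is at most
$2(r-2)(g-1)+2$, and for $r=2$ we have $M'_{\mu_0}=M_{\mu_0}$. So the
element remains non--zero in $\Tor_0(M_{\mu_0})$, and hence $R(m)\neq0$
in $\Tor_0(J)$.

Finally, $\widehat I/J$ is filtered by shifts of the $M_\mu$ with $\mu$
unstable and strictly below $\mu_0$. By Lemmas \ref{lem:num} and
\ref{lem:tor}(i), $\Tor_1(\widehat I/J)$ is a trivial $\Sp$--module in
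degrees up to $2c+2r+2g-6$, which is at least $2c+|m|$. Therefore
$R(m)\neq0$ in $\Tor_0(\widehat I)=I/A^+I$.
\end{proof}

Put $p(t)=t^r+\sum_ka_kt^{r-k}$, $b_j(t)=\sum_kb_{k,j}t^{r-k}$ and
$\partial^j=\operatorname{sgn}(j)\,\partial/\partial y_{-j}$. Let $\cP$
be the space of elements of $\QQ[a_2,\ldots,a_r,t]\ox\bw(y)$ which are
divisible by $y_1$ and do not involve $y_{-1}$.

If $1,|j|,|k|$ are distinct, choose $\varphi_{jk}\in T^1_g$ whose only
non--zero triple product of basis elements is $\xi_{-1}\xi_j\xi_k$. For
this element we scale $\ep$ so that $\xi_j\xi_k=\ep\xi_1$. Define
$$
 E_{jk}=p''y_jy_k+b_j'y_k-b_k'y_j-p\,\partial^j\partial^k ,
$$
where the primes on $p$, $b_j$ and $b_k$ denote derivatives in $t$.

\begin{prop}\label{prop:syz}
For $m\in\cP$ we have
\begin{equation}\label{eqn:syz0}
 R(b_1(t)m)=0,\qquad R(pm)=\pm R(b_1(t)y_{-1}m).
\end{equation}
For $\varphi=\varphi_{jk}$ we also have
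\begin{equation}\label{eqn:syz1}
 \sum_{l=2}^rb_{l,1}R'(t^{r-l}m)=-R(E_{jk}m).
\end{equation}
\end{prop}

\begin{proof}
For an even element $S$, let $S_0$ and $S_i$ be its coefficients of $1$
and $\xi_i$. Then $\int_X\xi_{-i}S=\operatorname{sgn}(i)S_i$. Put
$Q=P(t+y)$, so that $Q_0=p$. Since $G'=\log$ and $\xi_{-i}w=0$,
differentiating eqn.\ \eqref{eqn:C} gives
$$
 \partial^iC=-(\log Q)_i\,C .
$$
Modulo $\ep$, this reads
\begin{equation}\label{eqn:ode}
 p\,\partial^iC=-Q_iC,\qquad Q_i=b_i(t)+p'y_i .
\end{equation}
Take $i=1$, multiply by $m$ or by $y_{-1}m$, and extract the
coefficient that defines $R$. A derivative in $y$ contributes nothing
to this coefficient, and $y_1m=\partial^1m=0$. This yields eqn.\
\eqref{eqn:syz0}.

Now let $\varphi=\varphi_{jk}$. The only product of two of the $\xi_i$
which involves $\xi_1$ is $\xi_j\xi_k$. So for even elements $S,S'$,
$$
 (SS')_1=S_0S'_1+S_1S'_0-\ep(S_jS'_k-S_kS'_j).
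$$
It follows that
$$
 Q_1=b_1(t)+p'y_1-\ep(p''y_jy_k+b_j'y_k-b_k'y_j),\qquad
 (\log Q)_1=\frac{Q_1}{p}+\ep\frac{Q_jQ_k}{p^2}.
$$
By eqn.\ \eqref{eqn:ode}, $Q_jQ_kC=p^2\partial^j\partial^kC$ modulo
$\ep$. Hence
$$
 p\,\partial^1C+\ep p\,\partial^j\partial^kC+Q_1C=0 .
$$
Multiplying by $m$ and integrating by parts in $y$, we get
$\widetilde R(b_1(t)m)=\ep R(E_{jk}m)$. Since $b_{l,1}$ anticommutes
with $\ep$, this is eqn.\ \eqref{eqn:syz1}.
\end{proof}

\section{Minimal models and $\Sp$--actions}\label{sec:models}

We refer to \cite{FHT,HS} for the general theory. Let
$$
 \rho\colon(\cM,d)=(A\ox\bw Z,d)\longrightarrow (H,0)
$$
be the minimal bigraded model of $A\to H$. It has a lower grading, with
$\cM_0=A$ and $Z=\bigoplus_{p\geq1}Z_p$. The differential decreases the
lower degree by one, and there is no homology in positive lower degree.
Moreover $d$ induces an isomorphism $Z_1\to I/A^+I$, and $Z$ begins in
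degree $2c-1$. As in \cite[Proposition 5.1]{BM}, the construction can
be made $\Sp$--equivariant.

Since $\cN_X$ is formal \cite{DGMS,Su}, $\cM$ is a Sullivan model of
$\cN_X$. Let $V^n=(\pq_n)^*$, the cohomology of the linear part of $d$.
It inherits a lower grading $V^n=\bigoplus_pV^n_p$. If $c>r$, as
happens whenever $g\geq3$, then $\cM$ is minimal, $V_0$ is spanned by
the generators of $A$, and $V_p=Z_p$ for $p\geq1$. If $c=r$, the only
possible linear term of $d$ goes from degree $2r-1$ to an invariant
generator of degree $2r$. In all cases $Z^n\subset V^n$ for $n\geq2c$.

The next statement is a case of the uniqueness of filtered models
\cite{HS}.

\begin{prop}\label{prop:filt}
Every $\varphi\in T^1_g$ is represented by an automorphism $\Phi$ of
$\cM$ which is the identity on $A$, and such that $\Phi-1$ decreases
the lower degree. Consequently $\G^1_g$ preserves the subspaces
$\bigoplus_{q\leq p}V^n_q$, and acts on the graded quotients through
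the algebraic action of $\Sp$. The action on $V^n$ descends to $\G_g$.
\end{prop}

\begin{proof}
Let $\Psi\colon\cM\to\cM$ represent $\varphi$. It suffices to construct
$\Phi$ with $\rho\Phi=\rho\Psi$. Let $z\in Z_p$, and assume that $\Phi$
is defined on the generators of smaller lower degree. Then
$\Phi(dz)-dz$ is a cocycle of lower degree at most $p-2$, and is killed
by $\rho$. So it equals $dz'$, with $z'$ of lower degree at most $p-1$.
Put $\Phi(z)=z+z'+a$, where $a\in A$ is chosen so that
$\rho\Phi(z)=\rho\Psi(z)$.

The same argument applies to any element of $\G^1_g$, after composing
it with the inverse of the action of its image in $\Sp$. The kernel of
$\G^1_g\to\G_g$ acts on $V^n$ unipotently and through a finite group,
and therefore trivially.
\end{proof}

The generators of $A$ define a map from the rationalization of $\cN_X$
to a product of Eilenberg--MacLane spaces. Let $F$ be its homotopy
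fibre, whose minimal model is $\bw Z$. Let $U$ have a basis element
$\bar x$ of degree $|x|-1$ for each generator $x$ of $A$, and extend
$d$ by $d\bar x=x$. Then $A\ox\bw U$ is acyclic, and the projections
$$
 H\ox\bw U\longleftarrow\cM\ox\bw U\longrightarrow\bw Z
$$
are quasi--isomorphisms. Thus $H^*(F)=\Tor^A(H,\QQ)$, and an element of
$\Tor_p(I)$ of degree $j$ gives a class in $H^{j-p-1}(F)$ of lower
degree $p+1$. The dual Hurewicz map $\lambda\colon H^*(F)\to Z$ takes a
cocycle of $\cM\ox\bw U$ to its component in $Z$.

Let $\eta\in\pq_{2r-1}$ be dual to $b_{r,1}$, and write $\ad_\eta$ for
the Whitehead product with $\eta$. Up to sign, the dual map
$\ad_\eta^*\colon Z\to Z$ is the coefficient of $b_{r,1}$ in the
quadratic part of $d$. The derivation
$\partial=\partial/\partial\bar b_{r,1}$ commutes with $d$, and
\begin{equation}\label{eqn:hol}
 \lambda\circ\partial=\pm\ad_\eta^*\circ\lambda .
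\end{equation}
Indeed, for a cocycle $\Xi\in\cM\ox\bw U$, this is the component of the
equation $d\Xi=0$ in $b_{r,1}\cdot Z$.

\section{Sub--representations in the minimal model}\label{sec:sub}

Let $m=t^jy_1y_{i_1}\cdots y_{i_l}$, where $1<i_1<\cdots<i_l$. Put
$\bar b(t)=\sum_k\bar b_{k,1}t^{r-k}$, and consider
$$
 \Omega_k(m)=\frac1{k!}R\big(\bar b(t)^km\big)\in
 I\ox\QQ[\bar b_{2,1},\ldots,\bar b_{r,1}],\qquad k\geq0 .
$$
By eqn.\ \eqref{eqn:syz0}, $\Omega_k(m)$ is a cocycle. The complex
$A\ox\QQ[\bar b_{2,1},\ldots,\bar b_{r,1}]$ resolves
$A/(b_{2,1},\ldots,b_{r,1})$, and $R(m)$ vanishes in this quotient
because of its weight. Hence $\Omega_k(m)=d\,\Xi_k(m)$, for some
$\Xi_k(m)$ in this complex which is homogeneous of degree $k+1$ in the
$\bar b$'s. The image of $\Xi_k(m)$ in $H\ox\bw U$ is a cocycle. Its
class
$$
 \zeta_k(m)\in H^{2c-1+|m|+k(2r-2)}(F)
$$
depends only on $\Omega_k(m)$. As $\partial\Omega_k(m)=\Omega_{k-1}(m)$,
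eqn.\ \eqref{eqn:hol} gives
\begin{equation}\label{eqn:chain}
 \ad_\eta^*\lambda\zeta_k(m)=\pm\lambda\zeta_{k-1}(m).
\end{equation}

The first two terms are explicit. If $z\in\cM_1$ and $dz=R(m)$, then
$\Xi_0(m)-z$ is a cocycle. So $\lambda\zeta_0(m)$ is, up to sign, the
class of $R(m)$ in $Z_1$. Next choose $z_l\in\cM_1$ and $v\in\cM_2$
with
\begin{equation}\label{eqn:v}
 dz_l=R(t^{r-l}m),\qquad dv=\sum_lb_{l,1}z_l ,
\end{equation}
which is possible by eqn.\ \eqref{eqn:syz0}. Then
$\Xi_1(m)-\sum_l\bar b_{l,1}z_l+v$ is a cocycle. So $\lambda\zeta_1(m)$
is the linear part of $v$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
The first assertion follows from Proposition \ref{prop:filt}.

Let $m=t^jy_1\cdots y_i$, with $i$ and $j$ as in (iii). By Proposition
\ref{prop:gen}, $\lambda\zeta_0(m)\neq0$. By eqn.\ \eqref{eqn:chain},
$\lambda\zeta_k(m)\neq0$ for all $k$. The element $\Omega_k(m)$ is a
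highest weight vector of weight $(k+1)L_1+L_2+\cdots+L_i$, and
therefore so is $\lambda\zeta_k(m)$. This proves (iii).

With $i\in\{1,2\}$, the number $i+2j$ takes all the values
$1,\ldots,2r-2$. So the action is non--trivial in every degree
$n\geq2c$. For $n\leq 2c-2$, the space $V^n$ is spanned by the
generators of $A$ of degree $n$. These occur for $2\leq n\leq2r$, and
are invariant exactly when $n$ is even. Finally, if $c>r$ then
$V^{2c-1}\cong I^{2c}$ is the trivial one--dimensional module, and if
$c=r$ then $V^{2c-1}$ contains the $b_{r,j}$. This proves (i) and (ii).
\end{proof}

\section{The action of the Torelli group}\label{sec:torelli}

In this section $g\geq3$.

\begin{lemma}\label{lem:theta}
For $\varphi\in T^1_g$ there is a derivation $\theta$ of $\cM$ of
degree zero with the following properties. It commutes with $d$,
vanishes on $A$ and decreases the lower degree. Its linear part is a
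non--zero multiple of $\log\varphi^*$ on $V$. If $z\in\cM_1$ and
$dz=R(m)$, where $m\in\QQ[a_2,\ldots,a_r,t]\ox\bw(y)$, then
$\theta z\equiv R'(m)$ modulo $I$.
\end{lemma}

\begin{proof}
Take $\Phi$ as in Proposition \ref{prop:filt}, and start with
$\theta=\log\Phi$. The mapping torus $\cN_\varphi$ is modelled by the
algebra of those $x(s)\in\cM\ox\bw(s,ds)$ with $x(1)=\Phi x(0)$. The
map $x\mapsto\exp(s\theta)x$, $\ep\mapsto ds$ is a quasi--isomorphism
from $(\bw(\ep)\ox\cM,d+\ep\theta)$ to this algebra. Rescaling $\ep$
rescales $\theta$.

The class of a generator $x$ of $A$ in this model differs from the
K\"unneth class of Section \ref{sec:coh} by $\ep h(x)$, for some
$h(x)\in A$. Extend $h$ to a derivation which vanishes on $Z$. The
substitution $x\mapsto x+\ep h(x)$ removes the difference, and changes
$\theta$ by $\pm[d,h]$. This term vanishes on $A$, decreases the lower
degree and has no linear part.

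Now $R(m)+\ep R'(m)$ is exact, by Lemma \ref{lem:mum}. Subtracting
$(d+\ep\theta)z$, we find that $\ep(R'(m)-\theta z)$ is exact. Since
$\varphi$ acts trivially on $H$, multiplication by $\ep$ embeds $H$ in
$H^*(\cN_\varphi)$. Hence $R'(m)-\theta z\in I$.
\end{proof}

\begin{prop}\label{prop:moved}
Let $\varphi=\varphi_{23}$ and $m=y_1y_4y_5\cdots y_{i+3}$, where
$0\leq i\leq g-3$ (so $m=y_1$ if $i=0$). For every $k\geq1$, the vector
$\lambda\zeta_k(m)$ is not fixed by $\varphi$. Its degree is
$n_1+i+(k-1)(2r-2)$.
\end{prop}

\begin{proof}
Take $z_l$ and $v$ as in eqn.\ \eqref{eqn:v}. By Lemma \ref{lem:theta}
and eqn.\ \eqref{eqn:syz1}, we have, modulo $A^+I$,
$$
 d(\theta v)=\sum_lb_{l,1}\theta z_l\equiv-R(E_{23}m)
 \equiv-r(r-1)\,R(t^{r-2}y_2y_3m).
$$
The last element is not in $A^+I$, by Proposition \ref{prop:gen}. On
the other hand, $\theta v\in\cM_0\oplus\cM_1$, and $d$ sends the
decomposable elements of this space into $A^+I$. So $\theta v$ has a
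non--zero linear part. This is the case $k=1$.

The element $\varphi$ fixes $\eta$, because $V^{2r-1}=V^{2r-1}_0$. So
it commutes with $\ad_\eta$, and the general case follows from eqn.\
\eqref{eqn:chain}.
\end{proof}

\begin{lemma}\label{lem:kernel}
If $T_g$ acts non--trivially on $\pq_n$, then the kernel of the action
of $\G_g$ on $\pq_n$ is contained in $K_g$.
\end{lemma}

\begin{proof}
The image of $T_g$ is a non--trivial torsion--free nilpotent group. So
its first rational homology is a non--zero quotient of the irreducible
$\G_g$--module $H_1(T_g,\QQ)$, and hence equals it. Thus an element of
$T_g$ which acts trivially lies in $K_g$. If $\psi\in\G_g$ acts
trivially, then $[\psi,T_g]\subset K_g$, so $\psi$ acts trivially on
$[1^3]$. This representation of $\Sp$ is faithful, so $\psi\in T_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We have $c\geq r+1$. So $V_0$ lies in degrees less than $2c-1$, and
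$n_1\leq4c-4$. Since $Z$ begins in degree $2c-1$, the map $\lambda$ is
onto in degrees up to $4c-4$. By Lemma \ref{lem:tor}(iii), for
$p\geq1$ the space $\Tor_p(I)$ contributes to $H^n(F)$ only if
$n\geq n_1+p-1$. Therefore $V^n$ is concentrated in one lower degree
for $n<n_1$, and
$$
 V^{n_1}=V^{n_1}_1\oplus V_2^{n_1}.
$$
Proposition \ref{prop:filt} now gives (i). It also shows that $T_g$
acts on $V^{n_1}$ through a homomorphism to
$\operatorname{Hom}(V_2^{n_1},V_1^{n_1})$, which must kill $K_g$.
Together with Proposition \ref{prop:moved} and Lemma \ref{lem:kernel},
this gives (ii).

If $g\geq2r$, the degrees in Proposition \ref{prop:moved} cover all
$n\geq n_1$. By Lemma \ref{lem:kernel}, it remains to show, for any
$g\geq3$, that $\varphi=\varphi_{23}$ acts non--trivially in every
large degree.

Let $m$ be $t^jy_1$ or $t^jy_1y_2$, with $0\leq j\leq r-2$. Choose
$\alpha\in\pq_{n_1}$ such that $\alpha'=\varphi\alpha-\alpha$ pairs
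non--trivially with $\lambda\zeta_1(y_1)$. Choose
$\beta\in\pq_{2c-1+|m|}$ pairing non--trivially with
$\lambda\zeta_0(m)$. By (i), $\varphi$ fixes $\beta$. Put
$\alpha_k=\ad_\eta^k\alpha$, and define $\alpha_k'$ and $\beta_k$ in
the same way. These classes have degree greater than $2r$, so we may
regard them as homotopy classes of $F$. By eqn.\ \eqref{eqn:chain},
$\alpha'_k$ pairs non--trivially with $\zeta_{k+1}(y_1)$, and $\beta_k$
with $\zeta_k(m)$. We have
$$
 (\varphi-1)[\alpha_k,\beta_{s-k}]=[\alpha_k',\beta_{s-k}].
$$
The degree of this product depends only on $m$ and $s$, and takes all
large values as they vary. So it suffices to show that, for large $s$,
the right side is non--zero for some $k$.

Consider the cup products $\zeta_{k+1}(y_1)\,\zeta_{s-k}(m)$. They are
represented by elements of
$H\ox\QQ[\bar b_{2,1},\ldots,\bar b_{r,1}]$ which are homogeneous of
degree $s+3$ in the $\bar b$'s, and whose total degree differs from
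$(2r-2)(s+3)$ by a constant. The algebra $H$ is finite--dimensional,
and $\bar b_{r,1}$ is the only variable of the maximal degree $2r-2$.
So the exponents of the other variables are bounded. Hence these
products span a space of dimension bounded independently of $s$. For
large $s$ there is therefore a non--trivial relation
$$
 \sum_{0\leq l\leq s/3}\gamma_l\,\zeta_{l+1}(y_1)\,\zeta_{s-l}(m)=0 .
$$
Take $k$ with $\gamma_k\neq0$. If $[\alpha'_k,\beta_{s-k}]=0$, the two
classes extend to a map from a product of two spheres to $F$. Pull the
relation back to this product. For large $s$, each $\zeta_{l+1}(y_1)$
has smaller degree than $\beta_{s-k}$. So every term with $l\neq k$
vanishes, while the term with $l=k$ does not. This contradiction
completes the proof.
\end{proof}

\begin{remark}
For $r=2$, the condition $g\geq2r$ in Theorem \ref{thm:A}(iii) is
sharp. Let $g=3$. By \cite[Lemma 3.2]{BM}, $\Tor_0(I)$ is zero in
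degree $10$. Also $\Tor_2(I)$ is zero in degree $12$, because the
syzygies of $I$ begin in degree $10$ and $f_2$ is not a zero divisor.
As $Z^5$ is one--dimensional, $\lambda$ is onto in degree $9$. Hence
$V^9=V^9_2$, and $T_3$ acts trivially on $\pq_9$.
\end{remark}

\section{The case of rank two}\label{sec:two}

From now on $r=2$. In view of Theorem \ref{thm:A} and the isomorphism
$\pq_3\cong W$, Theorem \ref{thm:B} will follow once we show that $K_g$
acts trivially on $\pq_*$.

\begin{prop}
If $g=2$, then $T_2$ acts trivially on $\pq_*$.
\end{prop}

\begin{proof}
Let $\rho\colon(\bw V,d)\to H$ be the minimal model. By
\cite[Proposition 6.1]{BM} and its proof, $d\colon V^4\to V^2\cdot V^3$
is an isomorphism, and the component $V^6\to V^4\ox V^3$ of $d$ is
injective. Also $H^4=(H^2)^2$, and $H^n=0$ for $n=5$ and $n>6$.

Let $\Phi$ be an automorphism which induces the identity on $H$. Then
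$\rho\Phi$ and $\rho$ can differ only on $V^4$ and $V^6$. If $h$ is a
derivation of degree $-1$, then $\exp[d,h]$ is an automorphism which
acts trivially on the indecomposables. Composing $\Phi$ with it, for a
suitable $h\colon V^3\to V^2$, we can arrange that $\rho\Phi=\rho$ on
$V^4$. A second such step, with $h\colon V^4\to V^3$, leaves this
unchanged and modifies $\rho\Phi$ on $V^6$ by $\rho hd$. By Poincar\'e
duality, this is an arbitrary linear map $V^6\to H^6$. So we can
arrange that $\rho\Phi=\rho$, and then $\Phi$ is homotopic to the
identity.
\end{proof}

Now let $g\geq3$, and write $b_j=b_{2,j}$. By Kirwan's proof of
Mumford's conjecture \cite{Ki}, the elements $R(m)$ with
$m\in\QQ[t]\ox\bw(y)$ generate $I$. (The bundle in Lemma \ref{lem:mum}
is Serre dual to Mumford's.) So we may take a basis of $Z_1$ consisting
of weight vectors $z$ with $dz=R(m_z)$, where $m_z\in\QQ[t]\ox\bw(y)$
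is a weight vector. All weights of $A$ and of $Z_1$ have their
coordinates in $\{0,\pm1\}$.

For $\varphi\in T_g$, take the part of $\varphi^*-1$ which decreases
the lower degree by exactly one. This defines an $\Sp$--equivariant map
$$
 \sigma\colon H_1(T_g,\QQ)=[1^3]\longrightarrow\operatorname{End}(V^n).
$$

\begin{lemma}\label{lem:comm}
The operators $\sigma(y_{-1}y_{-2}y_3)$ and
$\sigma(y_{-1}y_{-2}y_{-3})$ commute.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:theta} to $\varphi_{-2,3}$ and $\varphi_{-2,-3}$.
Denote the corresponding maps $R'$ by $R_+$ and $R_-$, and put
$E_\pm=E_{-2,\pm3}$. By eqn.\ \eqref{eqn:C}, $R_\pm$ is homogeneous of
weight $-L_1-L_2\pm L_3$. Let $\theta_\pm$ be the component of the
corresponding derivation which has this weight and decreases the lower
degree by exactly one. We still have $\theta_\pm z\equiv R_\pm(m)$
modulo $I$ whenever $z\in\cM_1$ and $dz=R(m)$. The linear parts of
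$\theta_\pm$ are non--zero multiples of the two operators in the
statement. So we must show that $\delta=[\theta_+,\theta_-]$ has no
linear part.

The map $\rho\delta$ is supported on $\cM_2$. There it is $A$--linear
and kills $d\cM_3$. So it defines an $A$--linear map
$$
 o\colon d\cM_2=\ker(A\ox Z_1\to A)\longrightarrow H
$$
of weight $-2L_1-2L_2$.

Call a basis vector $z$ \emph{special} if the first two coordinates of
its weight equal $1$. Then $m=m_z$ lies in $\cP$, and by eqn.\
\eqref{eqn:syz0} we have $b_1z=dv$ for some $v\in\cM_2$. We claim that
$o(b_1z)\in b_1H$.

Write $\theta_+z=R_+(m)+ds$ with $s\in\cM_1$. By eqn.\
\eqref{eqn:syz1}, the element $-\theta_+v-b_1s$ has differential
$R(E_+m)$. Hence $\theta_-\theta_+v\equiv-R_-(E_+m)$ modulo $I+b_1A$.
The same holds with the signs exchanged, so
$$
 \delta v\equiv\kappa:=R_-(E_+m)-R_+(E_-m)\pmod{I+b_1A}.
$$
The operators $E_\pm=2y_{-2}y_{\pm3}-p\,\partial^{-2}\partial^{\pm3}$
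preserve $\cP$, and they commute modulo $p$. So $[E_+,E_-]m=pm'$ with
$m'\in\cP$. Using eqns.\ \eqref{eqn:syz1} and \eqref{eqn:syz0},
$$
 b_1\kappa=R([E_+,E_-]m)=\pm b_1R(y_{-1}m')\in b_1I .
$$
The annihilator of $b_1$ in $A$ is $b_1A$. Thus $\kappa\in I+b_1A$,
which proves the claim.

By the claim, there is a derivation $h$ of degree $-1$ and weight
$-2L_1-2L_2$, sending the special vectors into $A$ and the other
generators to zero, such that replacing $\delta$ by $\delta+[d,h]$
makes $o(b_1z)=0$ for all special $z$. This does not change the linear
part of $\delta$.

Suppose that $o\neq0$ after this replacement. By Poincar\'e duality,
$o$ sends some element to a non--zero class of top degree, and we may
take this element to have weight $2L_1+2L_2$. Any element of
$A\ox Z_1$ of this weight is an $A$--linear combination of the $b_1z$
with $z$ special. So it is killed by $o$, a contradiction.

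Therefore $\rho\delta=0$. Composition with $\rho$ is a
quasi--isomorphism between the complexes of derivations of $\cM$ with
values in $\cM$ and in $H$. So $\delta=[d,h']$ for some derivation
$h'$, and $\delta$ has no linear part.
\end{proof}

\begin{prop}
If $g\geq3$, then $K_g$ acts trivially on $\pq_*$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:filt}, the action on $V^n$ factors through the
completion of $\G_g$ relative to $\Sp$. Let $\fu$ be the Lie algebra of
its prounipotent radical. Hain \cite{H2} proved that
$\fu/[\fu,\fu]\cong[1^3]$, and that $[\fu,\fu]/[\fu,[\fu,\fu]]$ is the
irreducible representation $[2,2]$. So the map
$$
 \bw^2[1^3]\longrightarrow\operatorname{End}(V^n),\qquad
 \tau\wedge\tau'\longmapsto[\sigma\tau,\sigma\tau'],
$$
factors through $[2,2]$. If it is non--zero, it is non--zero in weight
$-2L_1-2L_2$. That weight space is spanned by the vectors
$y_{-1}y_{-2}y_j\wedge y_{-1}y_{-2}y_{-j}$ with $j\geq3$. These are
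conjugate under $\Sp$, and so are killed by Lemma \ref{lem:comm}. Hence
the map is zero, and for $\varphi\in[T_g,T_g]$ the operator
$\varphi^*-1$ decreases the lower degree by at least three.

Let $N$ be the logarithm of the action of a separating twist on $V^n$.
A power of the twist lies in $[T_g,T_g]$, so $N$ also decreases the
lower degree by at least three.

Choose a degeneration of pointed curves, over an algebraic curve, whose
local monodromy is a power of this twist. After a finite base change,
the associated family of moduli spaces has a section. By \cite{H1}, the
spaces $V^n$ then underlie a good variation of mixed Hodge structure.
In particular, there is a limit mixed Hodge structure, whose weight
filtration is the monodromy filtration of $N$ relative to the weight
filtration $W_\bullet$ of the variation, and $N$ is a morphism of type
$(-1,-1)$ for it. Since the fibres are smooth and projective, we have
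$W_{n+p}V^n=\bigoplus_{q\leq p}V^n_q$ (see \cite{Mo,H1}).

As $N$ acts trivially on the graded quotients of $W_\bullet$, the
relative monodromy filtration is $W_\bullet$ itself. The maps
$\mathrm{Gr}^W_k\to\mathrm{Gr}^W_{k-2}$ induced by $N$ are zero. A
morphism of mixed Hodge structures is strict, so $N=0$. Since the
separating twists generate $K_g$, this proves the proposition, and with
it Theorem \ref{thm:B}.
\end{proof}

\end{document}
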